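# The semi-infinite $q$-boson system with arbitrarily many boundary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen and Emsiz diagonalized a semi-infinite $q$-boson system with four boundary parameters. We remove the bound on the number of parameters. For every $m$ we give an explicit Hamiltonian with $2m+2$ parameters on the sites $0,\dots,m$, together with its eigenfunctions, a Plancherel formula and a commuting hierarchy on Fock space. The case $m=1$ is their model, up to a change of basis on two sites. Every finite-range one-particle boundary interaction without bound states or threshold resonances is the one-particle sector of one of these systems. On the finite lattice we prove completeness of the Bethe ansatz and a Gaudin norm formula.

## 1. Previous results and what is new

Van Diejen and Emsiz diagonalized the $q$-boson system on $\mathbb N=\{0,1,\dots\}$ with two boundary parameters in [2] and with four in [1]. In [1] the eigenfunctions are the hyperoctahedral Hall–Littlewood polynomials of Venkateswaran [3]. The boundary reflection factor is $h(1/z)/h(z)$, where $h(z)=\prod_{r=1}^4(1-t_rz)$. The proof degenerates the Macdonald–Koornwinder theory, which has only four such parameters. That paper also asks for a commuting hierarchy on Fock space.

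The closest other results are these.

* Explicit quantum integrals for the four-parameter model were found in each $n$-particle sector in [4]. A double-row lattice model for the two-parameter polynomials was given in [5].
* On a finite lattice with two parameters at each end, completeness of the Bethe ansatz was proved in [6]. For discrete orthogonality see [7, 8]. A determinantal formula for the associated cubature weights was given in rank two in [9]. For the periodic model, van Diejen recently proved the Gaudin formula in all ranks [10].
* For $h$ of arbitrary degree, there are explicit orthogonal polynomials for weights deep inside the Weyl chamber [11], and there is a determinantal theory at $q=0$ [12].

To my knowledge, four is the largest number of parameters at a boundary for which the system with $q\ne0$ has been diagonalized.

**What is new.** Theorem 1 treats $h$ of any degree and gives a Fock-space hierarchy. Theorem 2 shows that the family exhausts the possible one-particle boundary interactions, as long as there are no bound states or threshold resonances. Theorem 3 solves the finite lattice for the same parameters.

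The proofs are direct and do not use Macdonald–Koornwinder theory. The one-particle functions and the matrix $L$ below are, up to gauge, those of the inhomogeneous higher spin six-vertex model of Borodin and Petrov [13]. The double-row construction is Sklyanin's [14], and the product $*$ is a Feigin–Odesskii shuffle product. The Poisson summation in Section 8 is the method of [10].

## 2. The model and the results

Fix a real $q$ with $0<|q|<1$ and an integer $m\ge0$. Fix complex numbers $a_l,b_l$ of modulus less than $1$, with $a_l=b_l=0$ for $l>m$. Put
$$c_l=a_lb_l,\qquad h_s(z)=\prod_{l=0}^s(1-a_lz)(1-b_lz),\qquad h=h_m .$$
A tilde denotes the exchange $a_l\leftrightarrow b_l$ for all $l$. Write $[r]=\frac{1-q^r}{1-q}$, $[r]!=[1]\cdots[r]$ and $(c)_r=\prod_{i=0}^{r-1}(1-cq^i)$.

### Operators

Let $\Lambda_n$ be the set of integer sequences $\lambda_1\ge\dots\ge\lambda_n\ge0$, and let $\Lambda_{n,M}$ be the subset with $\lambda_1\le M$. Let $n_l=n_l(\lambda)$ be the number of parts equal to $l$. Let $\mathcal V_n$ be the space of finitely supported functions on $\Lambda_n$, with standard basis $e_\lambda$.

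On $\bigoplus_n\mathcal V_n$, define operators acting only on the occupation number $r=n_l$:
$$N_l|r\rangle=q^r|r\rangle,\qquad \beta_l|r\rangle=|r-1\rangle,\qquad \beta_l^*|r\rangle=[r+1](1-c_lq^r)|r+1\rangle ,$$
where $|-1\rangle=0$. Operators at different sites commute. Put
$$\mathcal N_\lambda=\prod_{l\ge0}\frac1{[n_l]!\,(c_l)_{n_l}} .$$
The Hamiltonian is
$$H=\sum_{l\ge0}(a_l+b_l)\frac{1-N_l}{1-q}+\sum_{0\le k<l}\Big(\beta_l^*\beta_k\prod_{k<i<l}(-a_iN_i)+\beta_k^*\beta_l\prod_{k<i<l}(-b_iN_i)\Big).\tag{1}$$
No particle jumps over a site $i>m$. So beyond the boundary layer this is the usual nearest-neighbour $q$-boson Hamiltonian.

Define matrices with rows and columns indexed by $0,1$. For $l\ge1$ let
$$L_l(u)=\frac1{1-b_lu}\begin{pmatrix}1-b_luN_l&(1-q)u\beta_l^*\\ \beta_l&u-a_lN_l\end{pmatrix},$$
and let
$$K(u)=\frac1{h_0(u)}\begin{pmatrix}h_0(u)N_0+(1-qu^2)(1-N_0)&(1-q)u(1-qu^2)\beta_0^*\\ (1-qu^2)\beta_0&u\big(1-qu^2-(q+c_0-q(a_0+b_0)u)N_0\big)\end{pmatrix}.$$
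Set
$$U^M=L_M\cdots L_1K\tilde L_1\cdots\tilde L_M,\qquad T(u)=\sum_{r\ge0}T_ru^r=\lim_{M\to\infty}U^M_{00}(u).\tag{2}$$
We will see that each coefficient stabilizes on each $e_\lambda$.

### Functions

The group $W=S_n\ltimes\{\pm1\}^n$ permutes and inverts $z_1,\dots,z_n$. Let $A_n$ be the algebra of $W$-invariant Laurent polynomials. Let $A_{n,M}$ be the subspace of degree at most $M$ in each variable, so that $\dim A_{n,M}=|\Lambda_{n,M}|$. Put
$$\gamma(y)=\frac{1-qy}{1-y},\qquad g(u,z)=\gamma(uz)\gamma(u/z),$$
$$C_h(z)=\prod_j\frac{h(1/z_j)}{1-z_j^{-2}}\prod_{j<k}g(1/z_j,z_k),\qquad w_h(z)=\frac1{C_h(z)C_h(z^{-1})},\qquad I_h(F)=\frac1{|W|}\int_{\mathbb T^n}Fw_h .$$
Torus integrals use Haar probability measure. For four real parameters, $w_h$ is the weight $|\Delta|^2$ of [1].

Let $\varphi_0=1$, and for $l\ge1$ let
$$B_l(z)=z\prod_{i=1}^{l-1}\frac{z-b_i}{1-a_iz},\qquad\varphi_l(z)=\frac{B_l(z)}{1-a_lz}.$$
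With $Z_\lambda=(c_0)_{n_0}\prod_l[n_l]!$, define
$$P_\lambda=\frac1{Z_\lambda}\sum_{\sigma\in W}\sigma\Big(C_{h_0}(z)\prod_j\varphi_{\lambda_j}(z_j)\Big).\tag{3}$$
Finally put
$$D_M=\prod_j\prod_{l=1}^M(1-a_lz_j)(1-a_l/z_j),\qquad p_\lambda=D_mP_\lambda,\qquad\phi_z(\lambda)=\frac{\tilde p_\lambda(z)}{\mathcal N_\lambda},$$
$$\mathcal Ff=\sum_\lambda f(\lambda)p_\lambda,\qquad E(z)=\sum_j(z_j+z_j^{-1}),\qquad G(u)=\sum_rG_r(z)u^r=\prod_jg(u,z_j).$$

**Theorem 1.**

**(a)** The $p_\lambda$, $\lambda\in\Lambda_n$, form a basis of $A_n$, and
$$I_h(p_\lambda\tilde p_\mu)=\delta_{\lambda\mu}\mathcal N_\lambda .$$
Thus $\mathcal F:\mathcal V_n\to A_n$ is bijective, with inversion formula $f(\lambda)=I_h\big(\phi_z(\lambda)\,\mathcal Ff(z)\big)$.

**(b)** The $T_r$ commute, $T_1=(1-q)H$, and $\mathcal FT_r=G_r\mathcal F$. On $\mathcal V_n$ the operators $T_1,\dots,T_n$ are algebraically independent. For every $z\in(\mathbb C^*)^n$,
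$$H\phi_z=E(z)\phi_z,\qquad T_r\phi_z=G_r(z)\phi_z .$$

**(c)** If $\lambda_n>m$, then $\phi_z(\lambda)=\sum_{\sigma\in W}C_h(\sigma z)(\sigma z)^\lambda$. This is the Bethe wave function with reflection factor $h(1/z)/h(z)$.

**(d)** Suppose $h$ has real coefficients. Choose $0\le s\le m$ such that $b_l=\bar a_l$ for all $l>s$; the choice $s=m$ always works. Write $\lambda=\nu\cup\kappa$, where $\nu$ consists of the parts $>s$ and $\kappa$ of the parts $\le s$. There is a positive definite inner product of the form
$$\langle e_{\nu\cup\kappa},e_{\nu'\cup\kappa'}\rangle=\delta_{\nu\nu'}\,\mathcal N_\nu\,\Gamma_{\kappa\kappa'},\tag{4}$$
with $\Gamma$ independent of $\nu$, for which $\mathcal F$ extends to a unitary map onto $L^2(\mathbb T^n,w_h/|W|)^W$. For $n\ge1$, $H$ is then bounded and self-adjoint on the $n$-particle space, with purely absolutely continuous spectrum $[-2n,2n]$. If $s=0$, the inner product is
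$$\langle e_\lambda,e_\mu\rangle=\delta_{\lambda\mu}\mathcal N_\lambda .$$

The diagonal case $s=0$ already has $2m+2$ free real parameters. For general real $h$, the matrix $\Gamma$ need not be diagonal, but it involves only the boundary sites.

For the second theorem, let $J_0$ be a Hermitian matrix on $\mathbb C^{m+1}$ and let $v\in\mathbb C^{m+1}$. Writing $f^\circ=(f(0),\dots,f(m))$, define $J$ on $\ell^2(\mathbb N)$ by
$$\begin{aligned}(Jf)^\circ&=J_0f^\circ+f(m+1)v,\\ (Jf)(m+1)&=\langle f^\circ,v\rangle+f(m+2),\\ (Jf)(l)&=f(l-1)+f(l+1)\qquad(l>m+1).\end{aligned}\tag{5}$$
Every self-adjoint operator that differs from the free Jacobi matrix in finitely many entries has this form for some $m$.

**Theorem 2.** Suppose that $J$ has no eigenvalue and that $Jf=\pm2f$ has no nonzero bounded solution. Then there are parameters $a_0,b_0,\dots,a_m,b_m$ in the open unit disc, with $h$ real, such that the one-particle sector of $H$ is unitarily equivalent to $J$. The equivalence is the identity on the sites $l>m$.

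For the finite lattice, assume that $h$ is real. Let $H^{[m]}$ be (1) with all indices restricted to $0,\dots,m$. Put
$$\vartheta_t(x)=\int_0^x\frac{(1-t^2)\,dy}{1-2t\cos y+t^2},$$
$$\theta_j(\xi)=2\xi_j+\sum_{l=0}^m\big(\vartheta_{a_l}(\xi_j)+\vartheta_{b_l}(\xi_j)\big)+\sum_{k\ne j}\big(\vartheta_q(\xi_j+\xi_k)+\vartheta_q(\xi_j-\xi_k)\big).$$
Let $\theta'$ be the Jacobian matrix of $\theta$, and let $\rho=(n,\dots,1)$.

**Theorem 3.** For each $\mu\in\Lambda_{n,m}$, the Bethe equations $\theta(\xi)=2\pi(\mu+\rho)$ have a unique solution $\xi_\mu\in\mathbb R^n$. Put $z_\mu=e^{i\xi_\mu}$ and $\Omega_\mu=w_h(z_\mu)/\det\theta'(\xi_\mu)$. Then $\Omega_\mu>0$, and
$$I_h(F)=\sum_{\mu\in\Lambda_{n,m}}\Omega_\mu F(z_\mu)\qquad\text{for all }F\in A_{n,2m+1}.\tag{6}$$
The restrictions of the $\phi_{z_\mu}$ to $\Lambda_{n,m}$ form an eigenbasis of $H^{[m]}$ with eigenvalues $E(z_\mu)$, and
$$\sum_{\lambda\in\Lambda_{n,m}}\frac{p_\lambda(z_\mu)\,\tilde p_\lambda(z_\nu)}{\mathcal N_\lambda}=\delta_{\mu\nu}\frac{\det\theta'(\xi_\mu)}{w_h(z_\mu)}.\tag{7}$$

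## 3. Local identities

For symmetric rational functions $f$ and $f'$ in $r$ and $n-r$ variables, define
$$f*f'=\sum_{|I|=r}f(z_I)f'(z_{I^c})\prod_{i\in I,\,j\notin I}\gamma(z_j/z_i).$$
Let $\eta(z)=h_0(1/z)/(1-z^{-2})$. For a function $F$ of $n-r$ variables that is invariant under permutations and inversions, define
$$f\star F=\sum_{|I|=r}\ \sum_{y_i=z_i^{\pm1}\,(i\in I)}f(y_I)F(z_{I^c})\prod_{i\in I}\eta(y_i)\prod_{\substack{i<i'\\ i,i'\in I}}\gamma\Big(\frac1{y_iy_{i'}}\Big)\prod_{i\in I,\,j\notin I}g(1/y_i,z_j).\tag{8}$$
Expanding the sums shows that $*$ is associative and that
$$(f*f')\star F=f\star(f'\star F).$$
The second identity uses $\gamma(y_j/y_i)\gamma(1/(y_iy_j))=g(1/y_i,z_j)$.

For a one-variable function $\psi$, write $\psi^{(r)}=\psi(z_1)\cdots\psi(z_r)$. In particular $\psi^{(0)}$ is the unit for $*$. We have
$$\psi^{(n)}\cdot(f*f')=(\psi^{(r)}f)*(\psi^{(n-r)}f').\tag{9}$$
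The same holds for $\star$ when $\psi(z)=\psi(1/z)$.

Put
$$\pi=\gamma(uz),\qquad\check\pi=\gamma(u/z),\qquad\chi_l=\frac{(1-q)uB_l}{1-uz},\qquad\check\chi_l=\frac{(1-q)uB_l}{z-u}.$$
(In Sections 3 and 5, $\pi$ denotes this function.) Let $N_l,\beta_l,\beta_l^*$ act on the symbols $\varphi_l^{(r)}$ as they act on $|r\rangle$. Recall that $\varphi_0=1$.

**Lemma 4.** For $l\ge1$, $r\ge0$ and $j\in\{0,1\}$,
$$(\pi\varphi_l)^{(r)}*\chi_l^{(j)}=\sum_{i=0}^1\chi_{l+1}^{(i)}*\big((L_l)_{ij}\varphi_l^{(r)}\big),\tag{10}$$
$$\check\chi_{l+1}^{(j)}*(\check\pi\varphi_l)^{(r)}=\sum_{i=0}^1\big((\tilde L_l)_{ij}\varphi_l^{(r)}\big)*\check\chi_l^{(i)},\tag{11}$$
$$(\pi\check\chi_1)^{(j)}\star(\pi\check\pi)^{(r)}=\sum_{i=0}^1\chi_1^{(i)}\star\big(K_{ij}\varphi_0^{(r)}\big).\tag{12}$$
Moreover, for $n\ge1$,
$$1^{(1)}*1^{(n-1)}=[n],\qquad 1^{(1)}\star1^{(n-1)}=[n](1-c_0q^{n-1}).\tag{13}$$

*Proof.* The case $r=j=0$ is trivial. So let $n=r+j\ge1$, and take $u$ and the $z_i$ generic.

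*The bulk identities.* Put $\Pi=\pi^{(n)}$ and $R=\frac z{1-uz}*1^{(n-1)}$. The partial fraction expansion of $\Pi$ in $u$ is
$$\Pi=1+(1-q)uR .$$
Letting $u\to\infty$ gives the first identity in (13). Similarly,
$$\frac1\Pi=q^{-n}+\sum_i\frac{\alpha_i}{1-quz_i}=1+\sum_i\frac{\alpha_i\,quz_i}{1-quz_i},\qquad\alpha_i=(q-1)q^{-n}\prod_{k\ne i}\gamma(z_i/z_k).$$
Multiplying these two expansions by $\Pi$ gives
$$\pi^{(n-1)}*\frac1{1-uz}=[n]+uR,\qquad\pi^{(n-1)}*\frac z{1-uz}=q^{n-1}R .$$
Write $a=a_l$ and $b=b_l$, and put
$$X=\frac{z-b}{1-uz}*1^{(n-1)}=(1-bu)R-b[n].$$
Eliminating $R$ yields
$$\begin{aligned}(1-bu)\,\pi^{(n)}&=1-buq^n+(1-q)uX,\\ (1-bu)\,\Big(\pi^{(n-1)}*\frac{1-az}{1-uz}\Big)&=[n](1-abq^{n-1})+(u-aq^{n-1})X.\end{aligned}\tag{14}$$
Multiply by $\varphi_l^{(n)}$, using (9) and the relations $B_l=(1-az)\varphi_l$ and $B_{l+1}=(z-b)\varphi_l$. The first line gives (10) for $j=0$. The second line, multiplied also by $(1-q)u$, gives (10) for $j=1$.

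Inverting all variables reverses the order of a $*$-product. Do this in (14), exchange $a$ and $b$, and multiply by $\varphi_l^{(n)}$ again. Since
$$\frac{1-b/z}{1-u/z}\,\varphi_l=\frac{B_{l+1}}{z-u},\qquad\frac{1/z-a}{1-u/z}\,\varphi_l=\frac{B_l}{z-u},$$
we obtain (11).

*The boundary identities.* Put
$$\Theta(t)=\frac{G(t)-q^n}{(1-q)(1-qt^2)} .$$
When $qt^2=1$ we have $g(t,z)=q$. So the only poles of $\Theta$ are the points $z_i^{\pm1}$. Also $\Theta(0)=[n]$, and $\Theta(t)\sim q^{n-1}[n]t^{-2}$ at infinity.

For rational $\psi$, the residues of the form
$$\psi(1/t)\,h_0(t)\,\Theta(t)\,\frac{dt}t$$
at $t=z_i^{\pm1}$ are the negatives of the $2n$ terms of $\psi\star1^{(n-1)}$. Hence $\psi\star1^{(n-1)}$ is the sum of the other residues, including the one at infinity. Taking $\psi=1$ gives the second identity in (13). Two further choices give
$$X_0:=\frac z{1-uz}\star1^{(n-1)}=\frac{h_0(u)\Theta(u)-[n]}u,\tag{15}$$
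$$\frac1{1-qu/z}\star1^{(n-1)}=[n]-h_0\Big(\frac1{qu}\Big)\Theta\Big(\frac1{qu}\Big).\tag{16}$$
By (15) and the definition of $\Theta$,
$$h_0(u)G(u)=q^nh_0(u)+(1-qu^2)(1-q^n)+(1-q)u(1-qu^2)X_0 .$$
This is (12) for $j=0$.

Multiply (16) by $G(u)=(\pi\check\pi)^{(n)}$. The left side becomes
$$Y:=\frac{z\pi}{z-u}\star(\pi\check\pi)^{(n-1)}.$$
From $g(1/(qu),z)=q^2/g(u,z)$ we get $G(u)\Theta(1/(qu))=q^{n+1}u^2\Theta(u)$. Therefore
$$Y=[n]G(u)-q^{n-1}(qu-a_0)(qu-b_0)\Theta(u)=q^n[n]+\tau\,\Theta(u),$$
where
$$\tau=1-qu^2-q^{n-1}\big(q+c_0-q(a_0+b_0)u\big).$$
Since $q^nh_0(u)+\tau=(1-qu^2)(1-c_0q^{n-1})$, formula (15) gives
$$h_0(u)Y=(1-qu^2)[n](1-c_0q^{n-1})+u\tau X_0 .$$
Multiplying by $(1-q)u$ gives (12) for $j=1$. ∎

The sum over $W$ in (3) equals $\varphi_{\lambda_1}\star(\cdots\star(\varphi_{\lambda_n}\star1^{(0)}))$. So (9) and (13) give, for $M\ge\lambda_1$,
$$P_\lambda=\big(\varphi_M^{(n_M)}*\cdots*\varphi_1^{(n_1)}\big)\star1^{(n_0)}.\tag{17}$$
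In particular $P_{0^n}=1$.

## 4. Proof of Theorem 1(a) and (c)

**Lemma 5.** If $\lambda_1\le M$, then $D_MP_\lambda\in A_{n,M}$.

*Proof.* For $l\le M$, the function $\varphi_l(z)\prod_{i=1}^M(1-a_iz)(1-a_i/z)$ is a Laurent polynomial with exponents in $[-M,M]$. By (3), $D_MP_\lambda$ is therefore a $W$-alternating Laurent polynomial divided by the Weyl denominator of type $C_n$. Hence it lies in $A_n$. Each $C_{h_0}(\sigma z)$ stays bounded as $z_1\to\infty$ with the other variables fixed and generic. This gives the degree bound. ∎

**Lemma 6.** $I_{h_0}(P_\lambda\tilde P_\mu)=\delta_{\lambda\mu}\mathcal N_\lambda$.

*Proof.* By $W$-invariance,
$$Q_{\lambda\mu}:=Z_\lambda I_{h_0}(P_\lambda\tilde P_\mu)=\int_{\mathbb T^n}\frac{\tilde P_\mu(z)\prod_j\varphi_{\lambda_j}(z_j)}{C_{h_0}(z^{-1})}.$$
We must show that $Q_{\lambda\mu}=\delta_{\lambda\mu}\prod_{l\ge1}(c_l)_{n_l}^{-1}$. We use induction on $n$, for all parameter values at once. The case $n=0$ is trivial.

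The lemma is symmetric under exchanging $(\lambda,a)$ with $(\mu,b)$, so we may assume $l:=\lambda_1\ge\mu_1$. The factors of $1/C_{h_0}(z^{-1})$ that contain $z_1$ are
$$\frac{1-z_1^2}{h_0(z_1)}\prod_{k\ge2}\frac1{g(z_1,z_k)}.\tag{18}$$
This expression is holomorphic for $|z_1|\le1$ and equals $1$ at $z_1=0$. If $l=0$, then $\tilde P_\mu=1$, and integrating over $z_1,z_2,\dots$ in turn gives $Q_{\lambda\mu}=1$.

Let $l\ge1$. By continuity we may assume that $b_1,\dots,b_l$ are distinct and nonzero. By Lemma 5, as a function of $z_1$ on the closed unit disc, $\tilde P_\mu$ is regular except for at most simple poles at $b_1,\dots,b_{\mu_1}$. The function $\varphi_l(z_1)/z_1$ is holomorphic there and vanishes at $b_1,\dots,b_{l-1}$. So the integral over $z_1$ is zero if $\mu_1<l$. If $\mu_1=l$, it is the residue at $z_1=b_l$.

In the latter case, write $\tilde P_\mu=\tilde\varphi_l^{(r)}\star\tilde P_\nu$, where $r=n_l(\mu)$ and $\nu$ consists of the parts of $\mu$ smaller than $l$. Expand by (8). Only the terms with $1\in I$ and $y_1=1/z_1$ are singular at $z_1=b_l$. Multiply such a term by (18) and by $\varphi_l(z_1)/z_1$. The factors containing $z_1$ reduce to
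$$\frac1{(1-a_lz_1)(z_1-b_l)}\prod_{i\in I\setminus\{1\}}\frac1{\gamma(z_1y_i)} .$$
Now $\tilde\varphi_l(y)/\gamma(b_ly)$ is $\tilde\varphi_l(y)$ with $b_l$ replaced by $qb_l$. Neither $\tilde P_\nu$ nor $\varphi_0,\dots,\varphi_l$ depend on $b_l$. Therefore
$$Q_{\lambda\mu}=\frac1{1-c_l}\,Q_{(\lambda_2,\dots,\lambda_n),(\mu_2,\dots,\mu_n)}\Big|_{b_l\to qb_l}.$$
Since $(1-c_l)(qc_l)_{r-1}=(c_l)_r$, this completes the induction. ∎

By Lemmas 5 and 6 and a dimension count,
$$\{D_MP_\lambda:\lambda\in\Lambda_{n,M}\}\ \text{ is a basis of }A_{n,M}\text{ for every }M\ge0.\tag{19}$$
For $M\ge m$ we have $D_M=D_m$. Also $D_m\tilde D_mw_h=w_{h_0}$. This proves (a).

Put $d_s(z)=\prod_{i=1}^s(1-a_iz)(1-a_i/z)$, so that $D_s=d_s^{(n)}$. For $l>s$,
$$\eta(z)d_s(z)\varphi_l(z)=\frac{z^{s+1}h_s(1/z)}{(1-z^{-2})(1-a_lz)}\prod_{s<i<l}\frac{z-b_i}{1-a_iz}.\tag{20}$$
For $s=m$ this equals $z^lh(1/z)/(1-z^{-2})$, which is unchanged by the tilde. When $\lambda_n>m$ we also have $Z_\lambda\mathcal N_\lambda=1$. Substituting in (3) proves (c).

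## 5. Proof of Theorem 1(b)

Let $\mathcal P$ be the linear map $e_\lambda\mapsto P_\lambda$. Fix $\lambda$ and $M\ge\max(m,\lambda_1,1)$. By (9) and (17),
$$G(u)P_\lambda=\Big[\pi^{(n-n_0)}\cdot\big((\check\pi\varphi_M)^{(n_M)}*\cdots*(\check\pi\varphi_1)^{(n_1)}\big)\Big]\star(\pi\check\pi)^{(n_0)}.$$
Rewrite the right side in four steps.

1. Apply (11) for $l=M,\dots,1$, starting with $j=0$.
2. Distribute $\pi^{(n-n_0)}$ over the resulting factors, using (9).
3. Apply (12).
4. Apply (10) for $l=1,\dots,M$.

Each time, the summation index $i$ becomes the index $j$ of the next identity. The result is
$$G(u)P_\lambda=\mathcal P(U^M_{00}e_\lambda)+\chi_{M+1}\star\mathcal P(U^M_{10}e_\lambda).\tag{21}$$

The sites beyond $M$ are empty in $e_\lambda$, and their parameters vanish. So for $M'>M$,
$$U^{M'}_{00}e_\lambda=U^M_{00}e_\lambda+(1-q)\sum_{k=1}^{M'-M}u^k\beta^*_{M+k}U^M_{10}e_\lambda .$$
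Thus the coefficients in (2) stabilize. Also $\chi_{M+1}=(1-q)\sum_{k\ge1}u^k\varphi_{M+k}$. Hence (21) says that $G(u)P_\lambda=\mathcal P(T(u)e_\lambda)$. Multiplying by $D_m$ gives $\mathcal FT_r=G_r\mathcal F$.

Since $\mathcal F$ is bijective, the $T_r$ commute. Algebraic independence follows from
$$\log G(u)=\sum_{k\ge1}\frac{1-q^k}k\,u^k\sum_j(z_j^k+z_j^{-k}).$$

To compute $T_1$, expand $U^M_{00}$ as a sum over index paths from $0$ to $0$. The constant path contributes
$$1+u\sum_l(a_l+b_l)(1-N_l)+O(u^2).$$
Each return from index $1$ to index $0$ uses a $(0,1)$ entry, which has the form $(1-q)u\beta^*+O(u^2)$. So to first order, any other path makes exactly one excursion to index $1$. At $u=0$, the $(1,0)$ entries are the operators $\beta$, and the $(1,1)$ entries of $L_i$, $\tilde L_i$ and $K$ are $-a_iN_i$, $-b_iN_i$ and $0$. The excursions therefore contribute $(1-q)u$ times the two hopping sums in (1). Hence $T_1=(1-q)H$. Also $G_1=(1-q)E$.

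Finally, write $T_re_\lambda=\sum_\mu(T_r)_{\mu\lambda}e_\mu$. By (a),
$$\mathcal N_\mu(T_r)_{\mu\lambda}=I_h(G_rp_\lambda\tilde p_\mu)=\mathcal N_\lambda(\tilde T_r)_{\lambda\mu}.$$
So each row of $T_r$ has finite support, and $T_r$ acts on all functions on $\Lambda_n$. Moreover
$$(T_r\phi_z)(\mu)=\mathcal N_\mu^{-1}\sum_\lambda(\tilde T_r)_{\lambda\mu}\,\tilde p_\lambda(z)=G_r(z)\phi_z(\mu).$$
This proves (b). ∎

## 6. Proof of Theorem 1(d)

Since $h$ is real, $w_h$ is bounded on $\mathbb T^n$ and positive almost everywhere. Define
$$\langle f,f'\rangle=I_h\big(\mathcal Ff\,\overline{\mathcal Ff'}\big).$$
The algebra $A_n$ is dense in the invariant $L^2$ space. So by (a) and (b), $\mathcal F$ extends to a unitary map that carries $H$ to multiplication by $E$. This gives the spectral statements. It remains to prove that this inner product has the local form (4).

On the torus, the complex conjugate of a $W$-invariant rational function is obtained by conjugating its coefficients. Let $\kappa\in\Lambda_{k,s}$. By (19) there are constants $S_{\kappa\kappa'}$ such that
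$$\overline{D_sP_\kappa}=\sum_{\kappa'\in\Lambda_{k,s}}S_{\kappa\kappa'}\,\tilde D_s\tilde P_{\kappa'}.$$
By (9) and (17),
$$D_sP_{\nu\cup\kappa}=\big((d_s\varphi_M)^{(n_M)}*\cdots*(d_s\varphi_{s+1})^{(n_{s+1})}\big)\star(D_sP_\kappa).\tag{22}$$
Apart from the factor $D_sP_\kappa$, the parameters $a_l,b_l$ enter the expansion of (22) only through the functions (20).

The polynomial $h_s$ is real, because $h$ and $h/h_s$ are. Also $b_l=\bar a_l$ for $l>s$. So conjugating the coefficients of (20) has the same effect as applying the tilde. The same is true of $D_m/D_s$. Consequently
$$\overline{p_{\nu\cup\kappa}}=\sum_{\kappa'}S_{\kappa\kappa'}\,\tilde p_{\nu\cup\kappa'}.$$
Part (a) now gives (4), with $\Gamma_{\kappa\kappa'}=\mathcal N_\kappa S_{\kappa'\kappa}$. If $s=0$, then $D_0P_{0^k}=1$ and $S=1$, which gives the diagonal formula. ∎

**Comparison with [1].** Take $m=s=1$ and $(a_0,b_0,a_1,b_1)=(t_1,t_2,t_3,t_4)$. By [1, Proposition 3], the Hamiltonian of that paper is the matrix of multiplication by $E$ in Venkateswaran's $I_h$-orthogonal basis $\mathrm p_\lambda$ of $A_n$. It is therefore unitarily equivalent to (1).

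Compare (20) with the explicit formula for $\mathrm p_\lambda$ in [1, §2.2], taking $z=e^{-i\xi}$. One sees that $\mathrm p_{\nu\cup\kappa}$ arises from $\mathrm p_\kappa$ by the same operation as in (22). So the change of basis involves only the sites $0$ and $1$. After this change of basis, (2) is an explicit Fock-space hierarchy for the model of [1]. It is built from fields that commute at different sites, which the fields of [1] do not.

## 7. Proof of Theorem 2

We take for $h$ the Jost function of $J$, as in the classical theory of Jacobi matrices. Put
$$\alpha(x)=\det(x-J_0),\qquad\omega(x)=\langle(x-J_0)^{-1}v,v\rangle .$$
An eigenvector of $J_0$ orthogonal to $v$ would be an eigenvector of $J$, so there is none. Hence $J_0$ has simple spectrum, $\omega$ has $m+1$ distinct poles, and the polynomials $\alpha$ and $\alpha\omega$ are coprime. Define
$$h(z)=z^{m+1}\alpha(x)\big(1-z\omega(x)\big),\qquad x=z+1/z.\tag{23}$$
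This is a real polynomial of degree at most $2m+2$, with $h(0)=1$.

Suppose that $h(z)=0$ with $0<|z|\le1$. By coprimality, $\alpha(x)\ne0$ and $\omega(x)=1/z$. Then
$$f=\big((x-J_0)^{-1}v,\,1,\,z,\,z^2,\dots\big)$$
solves $Jf=xf$. If $|z|<1$, then $f$ is an eigenvector. If $|z|=1$, then $\omega(x)$ is real, so $z=\pm1$ and $f$ is a bounded solution at $x=\pm2$. Both cases are excluded by hypothesis. Thus $h=\prod_{l=0}^m(1-a_lz)(1-b_lz)$ with all $|a_l|,|b_l|<1$.

Form $H$ with these parameters. In the one-particle sector, (4) with $s=m$ shows that the $e_l$ with $l>m$ are orthonormal and orthogonal to $e_0,\dots,e_m$. Choose an orthonormal basis of the span of $e_0,\dots,e_m$. By (1) and self-adjointness, $H$ then has the form (5) for some $J_0'$ and $v'$. Let $\omega'$ be the corresponding function.

By Theorem 1(c),
$$\phi_z(l)=\frac{z^{l+1}h(1/z)-z^{-l-1}h(z)}{z-1/z}\qquad(l>m).$$
Substituting (23) gives
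$$\phi_z(m+1)=\alpha(x),\qquad\phi_z(m+2)=\alpha(x)\big(x-\omega(x)\big).$$
For generic $z$, the eigenvalue equation at the sites $0,\dots,m+1$ gives
$$\omega'(x)\phi_z(m+1)+\phi_z(m+2)=x\,\phi_z(m+1).$$
Hence $\omega'=\omega$.

The $m+1$ poles of $\omega$ are therefore the eigenvalues of both $J_0$ and $J_0'$. Its residues are the squared moduli of the components of both $v$ and $v'$ in orthonormal eigenbases. So a unitary map of $\mathbb C^{m+1}$ carries $(J_0',v')$ to $(J_0,v)$. ∎

## 8. Proof of Theorem 3

**The Bethe roots.** This step is the Yang–Yang convexity argument. For $|t|<1$,
$$\vartheta_t'(x)=\frac12\sum_\pm\frac{1+te^{\pm ix}}{1-te^{\pm ix}},\qquad e^{i\vartheta_t(x)}=\frac{e^{ix}-t}{1-te^{ix}},\qquad\vartheta_t(x+2\pi)=\vartheta_t(x)+2\pi .$$
In particular $\operatorname{Re}\vartheta_t'>0$. Since $h$ is real, the multiset of parameters is closed under conjugation, so $\theta$ is real.

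The symmetric matrix $\theta'$ has quadratic form
$$\sum_j\Big(2+\sum_l\big(\vartheta'_{a_l}+\vartheta'_{b_l}\big)(\xi_j)\Big)x_j^2+\sum_{j<k,\,\pm}\vartheta_q'(\xi_j\pm\xi_k)(x_j\pm x_k)^2\ \ge\ 2|x|^2 .$$
So $\theta$ is the gradient of a uniformly convex function, and hence a diffeomorphism of $\mathbb R^n$. With $\ell=m+n+1$,
$$\theta(\sigma\xi+2\pi k)=\sigma\theta(\xi)+4\pi\ell k\qquad(\sigma\in W,\ k\in\mathbb Z^n).$$
Thus $\mathsf Y(e^{i\xi})=e^{i\theta(\xi)}$ defines a finite covering of $\mathbb T^n$ by itself. The map $\theta/2\pi$ identifies the fibre $\mathsf Y^{-1}(1,\dots,1)$ with $(\mathbb Z/2\ell\mathbb Z)^n$, equivariantly for $W$.

The weight $w_h$ vanishes exactly at the points fixed by a reflection of $W$. The remaining points of $(\mathbb Z/2\ell\mathbb Z)^n$ form free orbits, represented by $\ell>k_1>\dots>k_n>0$. These representatives are the vectors $\mu+\rho$ with $\mu\in\Lambda_{n,m}$. In particular $\Omega_\mu>0$.

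**Proof of (6).** Let $F\in A_{n,2m+1}$. Consider the smooth function on $\mathbb T^n$ whose value at $y$ is the sum of $Fw_h/\det\theta'$ over $\mathsf Y^{-1}(y)$. Evaluate its Fourier series at $y=(1,\dots,1)$, and change variables in the Fourier coefficients. This gives
$$|W|\sum_\mu\Omega_\mu F(z_\mu)=\sum_{k\in\mathbb Z^n}\int_{\mathbb T^n}Fw_h\mathsf Y^k .$$
The term $k=0$ is $|W|I_h(F)$. We show that all other terms vanish.

By $W$-invariance we may assume $k_1\ge\dots\ge k_r>0$ and $k_{r+1}=\dots=k_n=0$, with $r\ge1$. Up to sign, $w_h\mathsf Y^k$ is the product of the one-body factors
$$\frac{(1-z_j^2)^2}{z_j^2\,h(z_j)h(1/z_j)}\Big(\frac{z_j^{2m+4}h(1/z_j)}{h(z_j)}\Big)^{k_j}$$
and the pair factors
$$\frac{(1-y)^2}{(1-qy)(y-q)}\Big(\frac{y-q}{1-qy}\Big)^{k_i\pm k_j},\qquad y=z_iz_j^{\pm1},\quad i<j .$$
Fix $z\in\mathbb T^n$ and replace $z_1,\dots,z_r$ by $tz_1,\dots,tz_r$, with $|t|\le1$.

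* If a pair factor depends on $t$, then $y$ is multiplied by $t$ or $t^2$, and the exponent $k_i\pm k_j$ is positive. So this factor is holomorphic in $t$.
* Each of the first $r$ one-body factors is holomorphic in $t$ and is $O(t^{2m+2})$ at $t=0$.
* $F$ is a Laurent polynomial in $t$, with a pole of order at most $r(2m+1)$ at $t=0$.

The integrand is therefore holomorphic for $|t|\le1$ and vanishes at $t=0$. Its average over $|t|=1$ is zero. By invariance of Haar measure, its integral over $\mathbb T^n$ is zero. This proves (6).

**The eigenbasis and (7).** By (6), Lemma 5 and Theorem 1(a),
$$\sum_\mu\Omega_\mu\,p_\lambda(z_\mu)\tilde p_\kappa(z_\mu)=\delta_{\lambda\kappa}\mathcal N_\lambda\qquad(\lambda\in\Lambda_{n,m},\ \kappa\in\Lambda_{n,m+1}).$$
For $\kappa\in\Lambda_{n,m}$, this says that the square matrices $\big(p_\lambda(z_\mu)\big)_{\lambda,\mu}$ and $\big(\Omega_\mu\phi_{z_\mu}(\kappa)\big)_{\mu,\kappa}$ are inverse to each other. So the restrictions of the $\phi_{z_\mu}$ form a basis. Multiplying the matrices in the other order gives (7).

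For $\kappa_1=m+1$, the same identity and the invertibility of $\big(p_\lambda(z_\mu)\big)$ give $\phi_{z_\mu}(\kappa)=0$. For $\lambda\in\Lambda_{n,m}$, the value $(H\phi_z)(\lambda)$ involves only partitions in $\Lambda_{n,m+1}$. So at $z=z_\mu$, the equation $H\phi_z=E(z)\phi_z$ restricts to the eigenvalue equation for $H^{[m]}$. ∎

As a special case we obtain the norms of the Bethe functions of [6] for every $n$.

**Corollary 7.** Let $m\ge1$. Let $a_0,b_0,a_m,b_m$ be real, and let all other $a_l,b_l$ vanish. Put
$$\psi_\mu(\lambda)=\sum_{\sigma\in W}C_{h_0}(\sigma z_\mu)(\sigma z_\mu)^\lambda .$$
Then
$$\sum_{\lambda\in\Lambda_{n,m}}\psi_\mu(\lambda)\overline{\psi_\nu(\lambda)}\,\mathcal N_\lambda=\delta_{\mu\nu}\,|C_{h_0}(z_\mu)|^2\det\theta'(\xi_\mu).$$

*Proof.* Here $H^{[m]}=\tilde H^{[m]}$ is the nearest-neighbour Hamiltonian of [6], and the $\xi_\mu$ are its Bethe roots. By [6, Theorem 3.1], the real function $\psi_\mu$ satisfies $H^{[m]}\psi_\mu=E(z_\mu)\psi_\mu$. By Theorem 3, the functions $P_\lambda(z_\mu)/\mathcal N_\lambda$ and $\tilde P_\lambda(z_\mu)/\mathcal N_\lambda$ satisfy the same equation. By (3), all three agree when $\lambda_1<m$.

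These values determine an eigenfunction with a given eigenvalue. Indeed, let $\lambda$ have $r\ge1$ parts equal to $m$, and lower one of them by $1$. The eigenvalue equation at the resulting partition expresses the value at $\lambda$ through values at partitions with fewer than $r$ such parts. So the three functions coincide. Now use (7) and $D_m\tilde D_mw_h=|C_{h_0}|^{-2}$. ∎
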